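\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}_\tau}
\newcommand{\dal}{\delta_t^\alpha}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[L1 method for the rough Heston model]{Error analysis of an L1 method for the rough Heston model: a sharp convergence rate in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rough Heston model with Hurst index $H$ is considered. Its integrated variance solves a Caputo equation of order $H+\frac12$ driven by a time-changed Brownian motion. We discretize this equation by the L1 method, which needs one inverse Gaussian and one Gaussian sample per step. For every $H\in(0,\frac12)$, the joint law of the computed prices at finitely many dates converges in total variation with the sharp order $\frac32-H$. Neither smoothness of the payoff nor a Feller-type condition is required. We also obtain the order $\frac32+H$, up to a logarithm, for $H\in(-\frac12,0]$, and the strong order $\frac12$ for the integrated variance under the time-change coupling.
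\end{abstract}

\maketitle

\section{Introduction}

This paper establishes convergence rates for a simulation method for the rough Heston model \cite{ER}
\begin{equation}\label{model}
\begin{aligned}
V_t&=v_0+\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\bigl\{(\theta-\kappa V_s)\,ds+\nu\sqrt{V_s}\,dW_s\bigr\},\\
dY_t&=-\tfrac12V_t\,dt+\sqrt{V_t}\,\bigl(\rho\,dW_t+\bar\rho\,dW_t^\perp\bigr),\qquad Y_0=0,\qquad t\in[0,T].
\end{aligned}
\end{equation}
Here $S_t=S_0e^{Y_t}$ is the asset price, $V$ is its variance, and $W$, $W^\perp$ are independent Brownian motions. The parameters satisfy $v_0,\nu>0$, $\theta,\kappa\ge0$ and $|\rho|<1$, while $\bar\rho:=\sqrt{1-\rho^2}$ and $\alpha:=H+\frac12\in(\frac12,1)$.

We work with the integrated variance $X_t=\int_0^tV_s\,ds$. Let
$$
J^\alpha f(t):=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}f(s)\,ds,\qquad
A(t):=\frac{v_0\,t^{1-\alpha}}{\Gamma(2-\alpha)}+\theta t.
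$$
Integrating \eqref{model} and applying the Dambis--Dubins--Schwarz theorem \cite[Chapter~V]{RY}, one gets
\begin{equation}\label{problem}
X=J^\alpha\bigl\{A-\kappa X+\nu B(X)\bigr\},\qquad
Y=-\tfrac12X+\rho B(X)+\bar\rho B^\perp(X).
\end{equation}
The first relation is the integral form of $D_t^\alpha X+\kappa X=A+\nu B(X)$, $X_0=0$, where $D_t^\alpha$ is the Caputo derivative. Problem \eqref{problem} makes sense for all $\alpha\in(0,1)$, and for $H\le0$ it defines the hyper-rough model \cite{JR}.

We allow any $\alpha\in(0,1)$ and use only the following existence result (see \cite{ALP} for $H>0$, and \cite{AJ21,JR} in general). There is a filtration $(\GG_x)_{x\ge0}$, a $\GG$-Brownian motion $B$, and a continuous non-decreasing solution $X$ of \eqref{problem} such that each $X_t$ is an integrable $\GG$-stopping time. The Brownian motion $B^\perp$ is taken independent of $\GG_\infty$.

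Let $\tau:=T/M$ and $t_m:=m\tau$. With $\Delta U^m:=U^m-U^{m-1}$, the L1 operator is
\begin{equation}\label{L1}
\dal U^m:=\sum_{j=1}^mk_{m-j}\,\Delta U^j,\qquad
k_i:=\frac1\tau\int_{t_i}^{t_{i+1}}\!\omega(s)\,ds,\qquad
\omega(s):=\frac{s^{-\alpha}}{\Gamma(1-\alpha)}.
\end{equation}
Setting $X^0:=0$ and $A^m:=A(t_m)$, we discretize \eqref{problem} by
\begin{equation}\label{method}
\begin{aligned}
&\dal X^m+\kappa X^m=A^m+\nu B(X^m),\\
&Y^m=-\tfrac12X^m+\rho B(X^m)+\bar\rho B^\perp(X^m),
\end{aligned}
\end{equation}
where $X^m$ is the smallest root exceeding $X^{m-1}$.

This method is easy to sample exactly. Set
\begin{equation}\label{a_def}
c_i:=k_{i-1}-k_i>0,\qquad b:=k_0+\kappa,\qquad
a^m:=\Delta A^m+\sum_{j=1}^{m-1}c_{m-j}\,\Delta X^j>0.
\end{equation}
Subtracting consecutive equations in \eqref{method} shows that $\Delta X^m$ is the first time at which $x\mapsto bx-\nu[B(X^{m-1}+x)-B(X^{m-1})]$ reaches the level $a^m$. By induction, $X^m$ is an integrable $\GG$-stopping time. Given the past, $\Delta X^m$ is inverse Gaussian with mean $a^m/b$ and shape $(a^m/\nu)^2$, and
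\begin{equation}\label{dY}
\Delta Y^m=-\tfrac12\Delta X^m+\frac\rho\nu\,\bigl(b\,\Delta X^m-a^m\bigr)+\bar\rho\,\sqrt{\Delta X^m}\,N^m,
\end{equation}
where $\{N^m\}$ are independent standard Gaussians, independent of $\GG_\infty$.

Our main result, Theorem~\ref{theo_TV}, bounds the total variation error at any finite set of monitoring dates by a multiple of
\begin{equation}\label{rate}
\EE:=\begin{cases}\tau^{2-\alpha}=\tau^{3/2-H}&\text{if }H>0,\\
\tau^{1+\alpha}(1+\ln M)=\tau^{3/2+H}(1+\ln M)&\text{if }H\le0.\end{cases}
\end{equation}

\smallskip
{\it Novelty.}
To the best of our knowledge, it has been an open problem to prove a rate of convergence of option prices for a time-stepping simulation of \eqref{model}. The kernel is singular, the square root is not Lipschitz, the process is not Markovian, and payoffs are not smooth. We obtain a rate that exceeds $1$ for every $H$, applies to discontinuous payoffs, and is sharp for $H>0$.

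Euler-type schemes for \eqref{model} were shown to converge, without a rate, in \cite{RTY}. The closest method to ours is the iVi scheme of Abi Jaber and Attal \cite{AJA} (see \cite{AJ24} for the classical Heston model). The idea that an implicit step for the integrated variance produces inverse Gaussian increments is theirs. They apply a rectangle rule to the integral equation and prove weak convergence without a rate. We apply the L1 rule to the Caputo equation, and this choice is responsible for the order $2-\alpha$.

For the schemes of \cite{Gath,BB2}, convergence orders were observed numerically. Bayer and Breneis \cite{BB1} bound the weak error caused by a Markovian approximation of the kernel, with no discretization in time. They do so by comparing Riccati equations and inverting a Fourier transform, and we follow this strategy. A discrete transform is compared with the Riccati equation in \cite{WCZ}, for an integer-valued autoregressive approximation and on bounded frequency windows. For other rough volatility models, with smooth coefficients and a Gaussian driver, the known weak order of the Euler scheme is essentially $\min\{3H+\frac12,1\}$; see \cite{Gas,FSW}.

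Our analysis rests on an idea of Kopteva \cite{Kop}. Owing to the signs of the L1 weights, a norm of the error satisfies the scalar inequality $\dal\|e^m\|\le\|r^m\|$, where $r^m$ is the truncation error. It then suffices to study a scalar paradigm problem. In \cite{Kop} this inequality comes from the ellipticity of a spatial operator. We obtain it in two other settings.

First, it holds in the $L_1(\PP)$ norm for \eqref{method}, by optional stopping. (Coupling through a common driver in operational time goes back to Kurtz \cite{Kurtz}.) Second, the moment generating function of \eqref{method} is given exactly by the L1 discretization of the fractional Riccati equation. For the latter, a version of the inequality holds uniformly in the frequency.

On uniform meshes, the nodal error of the L1 method is in general of first order at best \cite{Kop}. We gain the higher order by comparing with cell averages. This reflects the known link between the L1 method and piecewise-constant Galerkin time stepping \cite{LLX}; compare also \cite{YKF}.

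\smallskip
{\it Outline.}
The scalar paradigm is treated in \S\ref{sec_par}. The strong error is estimated in \S\ref{sec_strong}, and the error in the moment generating function in \S\ref{sec_mgf}. The total variation bound and its sharpness are proved in \S\ref{sec_TV}.

\smallskip
{\it Notation.}
The relation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $T$, the model parameters and the monitoring dates, but not on $\tau$ or on the transform variable $z$. If $a\lesssim b\lesssim a$, we write $a\simeq b$. The mean of $f$ over $(t_{n-1},t_n)$ is denoted by $\bar f^n$. Every sequence to which $\dal$ is applied vanishes at the index $0$, and $\dal U^0:=0$.

\section{Paradigm for the error analysis}\label{sec_par}

\subsection{Stability of the operator $\dal$}
Set $k_*:=\omega(T)$, so that $k_i\ge k_*$ for $0\le i<M$. Summation by parts in \eqref{L1} gives
\begin{subequations}
\begin{gather}
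\dal U^n=k_0U^n-\sum_{j=1}^{n-1}c_{n-j}U^j,\qquad \sum_{j=1}^{n-1}c_{n-j}=k_0-k_{n-1},\label{Mmat}\\
\sum_{j=1}^n\dal U^j=\sum_{j=1}^nk_{n-j}U^j,\qquad \dal(\Delta U)^n=\dal U^n-\dal U^{n-1}.\label{sums}
\end{gather}
\end{subequations}
By \eqref{Mmat} and induction, both $\dal$ and $\dal+\kappa$ obey the comparison principle. The first bound in part (ii) below is a version of \cite[Lemma~2.1]{Kop}.

\begin{lemma}\label{lem_stab}
(i) If complex numbers satisfy $\dal e^n=\mathfrak a^ne^n+r^n$ with $\re\mathfrak a^n\le\frac12k_*$, then $\dal|e^n|\le\frac12k_*|e^n|+|r^n|$.

(ii) If $U^n,G^n\ge0$ and $\dal U^n\le\frac12k_*U^n+G^n$ for $n=1,\ldots,M$, then
$$
\max_nU^n\le\frac2{k_*}\max_nG^n,\qquad
k_*\sum_{n=1}^MU^n\le\sum_{n=1}^Mk_{M-n}U^n\le2\sum_{n=1}^MG^n.
$$
\end{lemma}

\begin{proof}
(i) By \eqref{Mmat},
$$
(k_0-\tfrac12k_*)|e^n|\le|k_0-\mathfrak a^n|\,|e^n|\le\sum_{j<n}c_{n-j}|e^j|+|r^n|.
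$$
(ii) At an index $n$ where $U^n$ is largest, \eqref{Mmat} gives $\dal U^n\ge k_{n-1}U^n\ge k_*U^n$, which yields the first bound. For the second, sum the inequalities over $n$, and use \eqref{sums} and $k_{M-n}\ge k_*$.
\end{proof}

\begin{lemma}\label{lem_q}
If $\dal w^n=\varrho^n$ for $n\ge1$, then $w^n=\sum_{j=1}^nq_{n-j}\,\varrho^j$, where the sequence $\{q_i\}_{i\ge0}$ is non-increasing and $0\le q_i\lesssim\tau^\alpha(i+1)^{\alpha-1}$.
\end{lemma}

\begin{proof}
The representation holds with $\sum q_i\zeta^i:=\{(1-\zeta)\sum k_i\zeta^i\}^{-1}$, and $q_i\ge0$ by the comparison principle. As $\omega$ is log-convex, the Cauchy--Schwarz inequality gives $k_i^2\le k_{i-1}k_{i+1}$. For a positive sequence with this property, Kaluza's theorem \cite{Kal} states that all coefficients of $(\sum k_i\zeta^i)^{-1}$ except the constant one are non-positive. These coefficients are $q_i-q_{i-1}$, so $\{q_i\}$ is non-increasing. Hence
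$$
1=\sum_{i=0}^nk_{n-i}\,q_i\ge q_n\sum_{i=0}^nk_i=q_n\,\frac{\tau^{-\alpha}(n+1)^{1-\alpha}}{\Gamma(2-\alpha)}.\qedhere
$$
\end{proof}

\subsection{Integral representation of the truncation error}
Let $g(t):=\max\{t,0\}^\alpha/\Gamma(1+\alpha)$, and let $\omega_1$ be the step function that equals the mean of $\omega$ on each interval $(i,i+1)$. Define
$$
\chi(t):=\int_0^t(\omega-\omega_1)\,ds,\qquad
K(t):=\int_0^t(\omega_1-\omega)(s)\,g'(t-s)\,ds\qquad\text{for }t>0,
$$
and $K(t):=0$ for $t\le0$. Since $\int_0^t\omega(s)g'(t-s)\,ds=1$, scaling shows that
\begin{equation}\label{K_id}
\sum_{i\ge0}k_i\,\bigl[g(t-t_i)-g(t-t_{i+1})\bigr]=\mathbf 1_{\{t>0\}}+K(t/\tau)\qquad\text{for }t\in\R.
\end{equation}
Thus $K((t_m-s)/\tau)$ is the L1 truncation error at $t_m$ for the function $g(\cdot-s)$, where $s\ge0$.

\begin{lemma}\label{lem_K}
For $t>0$, one has
$$
|K(t)|\lesssim(1+t)^{\alpha-2}+(1+t)^{-1-\alpha},\qquad\Bigl|\int_0^tK\,ds\Bigr|\lesssim(1+t)^{\alpha-1}.
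$$
\end{lemma}

The proof is given in Appendix~\ref{app}.

\subsection{Error in cell averages for a scalar problem}

\begin{lemma}\label{lem_par}
Let $f:[0,T]\to\C$ have bounded variation, let $\psi:=J^\alpha f$, and let $\dal U^n=\bar f^n$ for $n=1,\ldots,M$. Then
$$
\tau\sum_{n=1}^M|U^n-\bar\psi^n|\lesssim\EE\,\bigl(\sup|f|+\operatorname{Var}f\bigr).
$$
\end{lemma}

\begin{proof}
Extend $f$ by zero to $t<0$. Then $f(t)=\int_{[0,T)}\mathbf 1_{\{t>s\}}\,df(s)$ for a.e.\ $t<T$. By linearity, it suffices to prove a bound ${}\lesssim\EE$, uniform in $s$, for $f=\mathbf 1_{\{t>s\}}$ and $\psi=g(\cdot-s)$. A shift of the index reduces this to $s=\varsigma\tau$ with $\varsigma\in[0,1)$.

Let $w^n:=\bar\psi^n-U^n$. Averaging \eqref{K_id}, with $t$ replaced by $t-s$, over $(t_{n-1},t_n)$ gives
$$
\dal w^n=\varrho^n:=\int_{n-1-\varsigma}^{n-\varsigma}K\,dt,\qquad
R^n:=\sum_{j=1}^n\varrho^j=\int_0^{n-\varsigma}K\,dt.
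$$
By Lemma~\ref{lem_K}, $|\varrho^n|\lesssim n^{\alpha-2}+n^{-1-\alpha}$ and $|R^n|\lesssim n^{\alpha-1}$. To exploit the decay of $R^n$, write the representation of Lemma~\ref{lem_q} as
$$
w^n=q_{n-1}R^n+\sum_{j=1}^n(q_{n-j}-q_{n-1})\,\varrho^j.
$$
Here $q_{n-j}-q_{n-1}\ge0$, and
$$
\sum_{n=j}^M(q_{n-j}-q_{n-1})\le\sum_{i=0}^{M-1}q_i-\sum_{i=j-1}^{M-1}q_i\lesssim\tau^\alpha j^\alpha.
$$
Consequently, $\tau\sum_{n=1}^M|w^n|\lesssim\tau^{1+\alpha}\sum_{n=1}^M(n^{2\alpha-2}+n^{-1})\lesssim\EE$.
\end{proof}

\section{Error analysis in the $L_1(\PP)$ norm}\label{sec_strong}

We shall use Wald's identities. For integrable stopping times $T'\le T''$, the increment $B(T'')-B(T')$ has mean $0$ and second moment $\E(T''-T')$.

In particular, $\mu(t):=\E X_t$ solves the linear equation $\mu=J^\alpha(A-\kappa\mu)$. So $\mu'(0)=v_0$ and
\begin{equation}\label{mu}
\mu''(t)=(\theta-\kappa v_0)\,t^{\alpha-1}E_{\alpha,\alpha}(-\kappa t^\alpha),
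\end{equation}
where the Mittag-Leffler function $E_{\alpha,\alpha}$ is continuous and positive on $(-\infty,0]$; see \cite{GKMR}. Hence $0\le\mu'\lesssim1$ on $[0,T]$.

\begin{theorem}\label{theo_strong}
For any $\alpha\in(0,1)$, the solutions of \eqref{problem} and \eqref{method} satisfy
$$
\E|X^m-X_{t_m}|\lesssim\tau^{1/2},\qquad\E|Y^m-Y_{t_m}|\lesssim\tau^{1/4}\qquad\text{for }m=1,\ldots,M.
$$
\end{theorem}

\begin{proof}
Let $G_t:=\theta t-\kappa X_t+\nu B(X_t)$. Here $B(X_t)$ is a continuous square-integrable martingale with quadratic variation $X_t$. Integration by parts in \eqref{problem} gives $X_t=v_0t+\int_0^tg(t-s)\,dG_s$. As $\dal$ is exact for linear functions, \eqref{K_id} yields
$$
r^m:=\dal X_{t_m}+\kappa X_{t_m}-A^m-\nu B(X_{t_m})=\int_0^{t_m}K\Bigl(\frac{t_m-s}\tau\Bigr)\,dG_s.
$$
By Lemma~\ref{lem_K}, $K\in L_1(\R)\cap L_2(\R)$. So the It\^o isometry and $\mu'\lesssim1$ give $\E|r^m|\lesssim\tau+\tau^{1/2}\lesssim\tau^{1/2}$.

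By \eqref{Mmat}, the error $e^m:=X^m-X_{t_m}$ satisfies
$$
(k_0+\kappa)\,e^m=\sum_{j<m}c_{m-j}\,e^j+\nu\bigl[B(X^m)-B(X_{t_m})\bigr]-r^m.
$$
Multiplying by the sign of $e^m$, we get
$$
\dal|e^m|\le\nu\bigl[B(X^m\vee X_{t_m})-B(X^m\wedge X_{t_m})\bigr]+|r^m|.
$$
Both arguments of $B$ are integrable stopping times, so the bracket has mean zero. Therefore
$$
\dal\,\E|e^m|\le\E|r^m|,
$$
and Lemma~\ref{lem_stab}(ii) gives the first bound. The second follows because $B(X^m)-B(X_{t_m})$ and $B^\perp(X^m)-B^\perp(X_{t_m})$ both have second moment $\E|e^m|$.
\end{proof}

\begin{remark}[The coupling]
In Theorem~\ref{theo_strong}, the exact and computed solutions share the driver $B$, not $W$. The theorem therefore does not address pathwise uniqueness for the It\^o equation \eqref{model}. We do not claim that its orders are sharp.
\end{remark}

\section{Error analysis for the moment generating function}\label{sec_mgf}

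Fix monitoring dates $0=T_0<T_1<\cdots<T_d=T$. From now on, we consider only meshes that contain them, say $T_l=t_{m_l}$. Introduce the vectors of log-returns and their transforms:
\begin{gather*}
\mathbf Y:=\{Y_{T_l}-Y_{T_{l-1}}\}_{l=1}^d,\qquad\mathbf Y_\tau:=\{Y^{m_l}-Y^{m_{l-1}}\}_{l=1}^d,\\
\varphi(z):=\E\,e^{z\cdot\mathbf Y},\qquad\varphi_\tau(z):=\E\,e^{z\cdot\mathbf Y_\tau},
\end{gather*}
where $z\in\C^d$ and $z\cdot y:=\sum_lz_ly_l$. Let $Z:=1+\max_l|z_l|$. We identify $z$ with the step function that equals $z_l$ for $T-T_l<t\le T-T_{l-1}$, and set $z^n:=z(t_n)$. Then $z\cdot\mathbf Y_\tau=\sum_{n=1}^Mz^n\,\Delta Y^{M+1-n}$.

Let $\sigma:=1$ if $\rho\nu\le\kappa$ (in particular, whenever $\rho\le0$), and $\sigma:=0$ otherwise. Set
$$
\beta:=\frac{k_*}{4\nu^2},\qquad
\epsilon:=\min\Bigl\{1,\,\frac{k_*}{4\nu},\,\frac{k_*\beta}2\Bigr\},\qquad
I:=[-\epsilon,\,\sigma+\epsilon].
$$
Throughout this section, $\re z_l\in I$ for all $l$. The Riccati nonlinearity of \cite{ER} is
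$$
F(\zeta,\psi):=\tfrac12(\zeta^2-\zeta)+(\rho\nu\zeta-\kappa)\,\psi+\tfrac12\nu^2\psi^2.
$$
For $\eta\in I$, one has $\frac12(\eta^2-\eta)\le\epsilon$ and $\rho\nu\eta-\kappa\le\nu\epsilon\le\frac14k_*$. Hence
\begin{equation}\label{barrier}
F(\eta,\beta)\le k_*\beta\qquad\text{for }\eta\in I.
\end{equation}
Also, if $\re\zeta\in I$ and $\re\psi_1,\re\psi_2\le\beta$, then
\begin{equation}\label{diss}
\begin{gathered}
F(\zeta,\psi_1)-F(\zeta,\psi_2)=\mathfrak a\,(\psi_1-\psi_2),\\
\mathfrak a:=\rho\nu\zeta-\kappa+\tfrac12\nu^2(\psi_1+\psi_2),\qquad\re\mathfrak a\le\tfrac12k_*.
\end{gathered}
\end{equation}
Note that the bound on $\re\mathfrak a$ does not depend on $\operatorname{Im}\zeta$.

\subsection{The discrete Riccati equation}

\begin{lemma}\label{lem_ric}
There is a sequence $\{\Psi^n\}$ with $\Psi^0=0$ such that
\begin{equation}\label{ric}
\dal\Psi^n=F(z^n,\Psi^n),\qquad\re\Psi^n\le\beta\qquad\text{for }n=1,\ldots,M,
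\end{equation}
and $\varphi_\tau(z)=e^{\Lambda_\tau}$, where
\begin{equation}\label{Lam}
\Lambda_\tau:=\sum_{n=1}^M\Psi^n\,\Delta A^{M+1-n}=\tau\sum_{n=1}^M(v_0k_{M-n}+\theta)\,\Psi^n.
\end{equation}
In particular, $|\varphi_\tau(z)|\le e^{\beta A(T)}$. Furthermore,
\begin{equation}\label{BV}
\max_n|\Psi^n|\lesssim Z^2,\qquad\sum_{n=1}^M|\Delta\Psi^n|\lesssim Z^3.
\end{equation}
\end{lemma}

\begin{proof}
(i) We start with a single step. Let $\E_m$ denote expectation conditional on the increments $\Delta X^j,\Delta Y^j$ with $j<m$. The inverse Gaussian law has the transform
$$
\E_m\,e^{w\Delta X^m}=\exp\bigl\{a^m\nu^{-2}\bigl(b-\sqrt{b^2-2\nu^2w}\,\bigr)\bigr\}\qquad\text{if }2\nu^2\re w\le b^2,
$$
with the principal square root. Suppose that
\begin{equation}\label{h_cond}
\re\zeta\in I,\qquad\re h\le(k_0-k_*)\beta,
\end{equation}
and define
$$
w:=h-\frac\zeta2+\frac{\rho b\zeta}\nu+\frac{\bar\rho^2\zeta^2}2,\qquad
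\Psi:=\frac{b-\rho\nu\zeta-\sqrt{b^2-2\nu^2w}}{\nu^2}.
$$
Expanding the square shows that, for any $\psi\in\C$,
\begin{equation}\label{quad}
(b-\rho\nu\zeta-\nu^2\psi)^2=b^2-2\nu^2w\quad\Longleftrightarrow\quad k_0\psi-h=F(\zeta,\psi).
\end{equation}
In particular, $\psi=\Psi$ solves both equations. We claim that
\begin{equation}\label{step}
\E_m\,e^{\zeta\Delta Y^m+h\Delta X^m}=e^{a^m\Psi},\qquad\re\Psi\le\beta.
\end{equation}

First let $\zeta$ and $h$ be real. The concave parabola $\psi\mapsto k_0\psi-h-F(\zeta,\psi)$ is non-negative at $\psi=\beta$, by \eqref{barrier} and \eqref{h_cond}. So it has real roots, and the smaller one does not exceed $\beta$. By \eqref{quad}, $2\nu^2w\le b^2$, and the smaller root is $\Psi$. Now \eqref{step} follows from \eqref{dY} by integrating first in $N^m$ and then in $\Delta X^m$.

For complex $\zeta$ and $h$, the real case gives absolute integrability. Also, $\re w$ does not exceed the value of $w$ associated with $(\re\zeta,\re h)$. So the same calculation yields the identity in \eqref{step}. Taking moduli and using the real case again, we get $|e^{a^m\Psi}|\le e^{a^m\beta}$, so $\re\Psi\le\beta$.

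(ii) Define $\Psi^n$ recursively as the above $\Psi$ for $\zeta=z^n$ and $h=h^n:=\sum_{j<n}c_{n-j}\Psi^j$. Condition \eqref{h_cond} holds by induction, in view of \eqref{Mmat}, and then \eqref{quad} gives \eqref{ric}. For $0\le n\le M$, let
$$
\Theta_n:=\sum_{j=1}^{M-n}z^{M+1-j}\Delta Y^j+\sum_{i=1}^n\Psi^i\Bigl(\Delta A^{M+1-i}+\sum_{j=1}^{M-n}c_{M+1-i-j}\,\Delta X^j\Bigr).
$$
Then $\Theta_0=z\cdot\mathbf Y_\tau$ and $\Theta_M=\Lambda_\tau$. With $m=M+1-n$, the increments of step $m$ enter $\Theta_{n-1}$ through $z^n\Delta Y^m+h^n\Delta X^m$. So \eqref{step} and \eqref{a_def} give $\E_me^{\Theta_{n-1}}=e^{\Theta_n}$.

For real $z$, Tonelli's theorem now yields $\varphi_\tau(z)=e^{\Lambda_\tau}$. Hence $e^{\Theta_0}$ is integrable for complex $z$ as well, and the same identity follows.

(iii) By \eqref{diss} with $\psi_2=0$, one has $\dal\Psi^n=\mathfrak a^n\Psi^n+F(z^n,0)$. So Lemma~\ref{lem_stab} gives the first bound in \eqref{BV}. Next, with $z^0:=0$ and different coefficients $\mathfrak a^n$, \eqref{sums} and \eqref{diss} give
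$$
\dal(\Delta\Psi)^n=\mathfrak a^n\,\Delta\Psi^n+\bigl[F(z^n,\Psi^{n-1})-F(z^{n-1},\Psi^{n-1})\bigr].
$$
The bracket has modulus ${}\lesssim Z^3$ and vanishes for all but at most $d$ indices. So Lemma~\ref{lem_stab} gives the second bound in \eqref{BV}.
\end{proof}

\subsection{Error in the exponent}

\begin{lemma}\label{lem_exp}
There is $\Lambda=\Lambda(z)\in\C$, independent of $\tau$, such that $|\Lambda_\tau-\Lambda|\lesssim Z^7\EE$.
\end{lemma}

\begin{proof}
We first construct a solution of the continuous Riccati equation. Let $\Psi_\tau(t):=\Psi^n$ on $(t_{n-1},t_n]$. By \eqref{sums} and \eqref{ric},
$$
J^{1-\alpha}\Psi_\tau(t)=\int_0^tF(z(s),\Psi_\tau(s))\,ds\qquad\text{at every mesh point }t.
$$
Bisect a fixed mesh repeatedly. By \eqref{BV} and Helly's theorem, a subsequence of $\Psi_\tau$ converges pointwise and boundedly to some $\psi$.

With $f:=F(z,\psi)$, the limit satisfies $J^{1-\alpha}\psi=\int_0^tf\,ds$ on a dense set, and hence everywhere by continuity. Applying $J^\alpha$ and differentiating gives $\psi=J^\alpha f$ a.e., and we take this continuous representative. It satisfies
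\begin{equation}\label{psi_bounds}
\begin{gathered}
\re\psi\le\beta,\qquad|\psi|\lesssim Z^2,\qquad\operatorname{Var}\psi\lesssim Z^3,\\
|f|\lesssim Z^4,\qquad\operatorname{Var}f\lesssim Z^5,\qquad|\psi(t)-\psi(s)|\lesssim Z^4|t-s|^\alpha.
\end{gathered}
\end{equation}
The first line is inherited from $\Psi_\tau$. The second follows from the first, the form of $F$, and $\psi=J^\alpha f$. Set
$$
\Lambda:=v_0\int_0^Tf\,dt+\theta\int_0^T\psi\,dt.
$$

Now consider any admissible mesh. Let $\dal U^n=\bar f^n$, and split
$$
\Psi^n-\bar\psi^n=e^n+w^n,\qquad e^n:=\Psi^n-U^n,\qquad w^n:=U^n-\bar\psi^n.
$$
Lemma~\ref{lem_par} gives $\tau\sum|w^n|\lesssim Z^5\EE$. As $F$ is quadratic in $\psi$, and $z$ is constant on each cell,
$$
\bar f^n=F(z^n,\bar\psi^n)+\tfrac12\nu^2s^n,\qquad s^n:=\frac1\tau\int_{t_{n-1}}^{t_n}(\psi-\bar\psi^n)^2\,dt.
$$
Here $|s^n|$ is at most the squared oscillation of $\psi$ on the cell. So \eqref{psi_bounds} yields
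$$
\tau\sum_{n=1}^M|s^n|\lesssim\tau\,(Z^4\tau^\alpha)\operatorname{Var}\psi\lesssim Z^7\EE.
$$
By \eqref{ric} and \eqref{diss}, the latter applied to $\Psi^n$ and $\bar\psi^n$,
$$
\dal e^n=\mathfrak a^ne^n+\bigl[\mathfrak a^nw^n-\tfrac12\nu^2s^n\bigr],\qquad\re\mathfrak a^n\le\tfrac12k_*,\qquad|\mathfrak a^n|\lesssim Z^2.
$$
Hence Lemma~\ref{lem_stab} gives $\tau\sum k_{M-n}|e^n|\lesssim Z^7\EE$.

Finally, \eqref{sums} shows that $\tau\sum k_{M-n}U^n=\int_0^Tf\,dt$. So, by \eqref{Lam},
$$
\Lambda_\tau-\Lambda=\tau\sum_{n=1}^M(v_0k_{M-n}+\theta)\,e^n+\theta\tau\sum_{n=1}^Mw^n.
$$
The assertion follows, since $k_{M-n}\ge k_*$.
\end{proof}

\subsection{Decay at high frequencies}

\begin{lemma}\label{lem_decay}
There is $c>0$, independent of $\tau$, such that $|\varphi_\tau(\eta+i\xi)|\lesssim e^{-c|\xi|}$ for all $\xi\in\R^d$ and $\eta\in[-\frac\epsilon2,\sigma+\frac\epsilon2]^d$.
\end{lemma}

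\begin{proof}
Choose $l$ for which $|\xi_l|$ is largest. Let $m:=m_{l-1}$, $n:=m_l-m$ and $D:=n\tau=T_l-T_{l-1}$. Set $\widetilde X^j:=X^{m+j}-X^m$, and introduce the Brownian motion $\widetilde B(x):=B(X^m+x)-B(X^m)$ with $\widetilde B^*(x):=\max_{[0,x]}|\widetilde B|$.

Subtract \eqref{method} at the level $m$ from \eqref{method} at the level $m+j$. As $\{k_i\}$ decreases and $A'\ge v_0k_*$, we get
$$
\dal\widetilde X^j+\kappa\widetilde X^j\ge v_0k_*t_j+\nu\widetilde B(\widetilde X^j)\qquad\text{for }j=1,\ldots,n.
$$
Multiply by $\tau$ and sum over $j$, using \eqref{sums} and $\widetilde X^j\le\widetilde X^n$:
$$
\Bigl(\frac{D^{1-\alpha}}{\Gamma(2-\alpha)}+\kappa D\Bigr)\widetilde X^n+\nu D\,\widetilde B^*(\widetilde X^n)\ge\tfrac12v_0k_*D^2.
$$
Thus $\widetilde X^n+\widetilde B^*(\widetilde X^n)\ge2c_0$ for some deterministic $c_0>0$ independent of $\tau$. By the reflection principle, for $0<x\le c_0$,
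\begin{equation}\label{small}
\PP(\widetilde X^n\le x)\le\PP(\widetilde B^*(x)\ge c_0)\le4e^{-c_0^2/(2x)}.
\end{equation}

Given $\GG_\infty$, the components of $\mathbf Y_\tau$ are independent Gaussians, and the $l$th has variance $\bar\rho^2\widetilde X^n$. Let $\gamma:=1+\frac\epsilon4$, so that $\gamma\eta\in I^d$, and let $\gamma'$ be the conjugate exponent. Conditioning and H\"older's inequality give
$$
|\varphi_\tau(\eta+i\xi)|\le\E\bigl[e^{\eta\cdot\mathbf Y_\tau}e^{-\frac12\bar\rho^2\xi_l^2\widetilde X^n}\bigr]
\le\varphi_\tau(\gamma\eta)^{1/\gamma}\,\bigl(\E\,e^{-\frac12\bar\rho^2\xi_l^2\widetilde X^n}\bigr)^{1/\gamma'}.
$$
The first factor is ${}\lesssim1$ by Lemma~\ref{lem_ric}, and the second is at most $1$. If $|\xi_l|\ge1/c_0$, then \eqref{small} with $x=1/|\xi_l|$ bounds the last expectation by $e^{-\bar\rho^2|\xi_l|/2}+4e^{-c_0^2|\xi_l|/2}$.
\end{proof}

\section{Error analysis in total variation}\label{sec_TV}

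\begin{theorem}\label{theo_TV}
Let $H\in(-\frac12,\frac12)$, and let the mesh contain the dates $T_1,\ldots,T_d$.

(i) The vectors $\mathbf Y$ and $\mathbf Y_\tau$ have continuous densities $p$ and $p_\tau$. With $\EE$ from \eqref{rate}, and $\sigma$ and $\epsilon$ from \S\ref{sec_mgf}, one has
\begin{equation}\label{main}
|p_\tau(y)-p(y)|\lesssim\EE\,\exp\Bigl\{-\sum_{l=1}^d\bigl(\sigma\max\{y_l,0\}+\tfrac\epsilon2|y_l|\bigr)\Bigr\}\qquad\text{for }y\in\R^d.
\end{equation}
In particular, $\|p_\tau-p\|_{L_1(\R^d)}\lesssim\EE$.

(ii) If $H>0$ and $\theta\ne\kappa v_0$, then $\|p_\tau-p\|_{L_1(\R^d)}\simeq\tau^{3/2-H}$.
\end{theorem}

\begin{corollary}[Option prices]\label{cor}
Let $S^m:=S_0e^{Y^m}$, and let $\Phi$ be any Borel function with $|\Phi(s_1,\ldots,s_d)|\le1+\sigma\max_ls_l$. Then, uniformly in $\Phi$,
$$
\bigl|\E\,\Phi(S^{m_1},\ldots,S^{m_d})-\E\,\Phi(S_{T_1},\ldots,S_{T_d})\bigr|\lesssim\EE.
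$$
\end{corollary}

\begin{proof}
In terms of the log-returns $y$, every price is at most $S_0\exp\sum_l\max\{y_l,0\}$. It remains to integrate $|\Phi|$ against \eqref{main}.
\end{proof}

\begin{remark}
Corollary~\ref{cor} covers all bounded payoffs, such as puts and digitals. If $\rho\nu\le\kappa$, it also covers calls and discretely monitored Asian, lookback and barrier options. The constant depends on the monitoring dates. For $H\le0$, we do not claim that the order is sharp.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo_TV}]
(i) Let $z=\eta+i\xi$ with $\eta\in[-\frac\epsilon2,\sigma+\frac\epsilon2]^d$. By Theorem~\ref{theo_strong}, $\mathbf Y_\tau\to\mathbf Y$ in probability as $\tau\to0$. The variables $e^{z\cdot\mathbf Y_\tau}$ are uniformly integrable, as $\varphi_\tau(\gamma\eta)\lesssim1$ for $\gamma=1+\frac\epsilon4$. Hence $\varphi_\tau(z)\to\varphi(z)$.

So Lemma~\ref{lem_exp} gives $\varphi(z)=e^\Lambda$, and the bound of Lemma~\ref{lem_decay} holds for $\varphi$ as well. Therefore
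$$
|\varphi_\tau(z)-\varphi(z)|\le|\Lambda_\tau-\Lambda|\,\max\{|\varphi_\tau(z)|,|\varphi(z)|\}\lesssim\EE\,(1+|\xi|)^7e^{-c|\xi|}.
$$
Both transforms are integrable in $\xi$, so the densities exist and are continuous. By Fourier inversion,
$$
e^{\eta\cdot y}\,|p_\tau(y)-p(y)|\le(2\pi)^{-d}\int_{\R^d}|(\varphi_\tau-\varphi)(\eta+i\xi)|\,d\xi\lesssim\EE.
$$
To get \eqref{main}, choose $\eta_l=\sigma+\frac\epsilon2$ if $y_l\ge0$, and $\eta_l=-\frac\epsilon2$ otherwise.

(ii) Let $e^m:=\E X^m-\mu(t_m)$. Take expectations in \eqref{method} and use $D_t^\alpha\mu+\kappa\mu=A$. An integration by parts, in which $\chi$ vanishes at the integers, gives
$$
(\dal+\kappa)\,e^m=(D_t^\alpha-\dal)\,\mu(t_m)=\tau^{1-\alpha}\int_0^{t_m}\chi\Bigl(\frac{t_m-s}\tau\Bigr)\,\mu''(s)\,ds.
$$
As $\omega$ is strictly decreasing, $\chi\ge0$ and $\int_0^1\chi\,dt>0$. By \eqref{mu}, $\mu''$ has a fixed sign and $|\mu''|\gtrsim1$ on $(0,T]$. So the right-hand side has a fixed sign and modulus ${}\gtrsim\tau^{2-\alpha}$.

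Since $(\dal+\kappa)\,t_m\lesssim1$, comparison with a barrier function proportional to $\tau^{2-\alpha}t_m$ yields $|e^M|\gtrsim\tau^{2-\alpha}$. Next, $\E Y^M-\E Y_T=-\frac12e^M$. So, by \eqref{main}, for any $R>0$,
\begin{align*}
\tau^{2-\alpha}&\lesssim\Bigl|\int_{\R^d}\Bigl(\sum_ly_l\Bigr)(p_\tau-p)\,dy\Bigr|\\
&\lesssim R\,\|p_\tau-p\|_{L_1(\R^d)}+\tau^{2-\alpha}\int_{|y|>R}|y|\,e^{-\epsilon|y|/2}\,dy,
\end{align*}
with constants independent of $R$. A sufficiently large fixed $R$ allows us to absorb the last term, which gives the lower bound. The upper bound is part (i).
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem_K}}\label{app}

The function $\chi$ is the error of piecewise-linear interpolation of $t^{1-\alpha}/\Gamma(2-\alpha)$ at the integers. So it vanishes at the integers, and
$$
0\le\chi(s)\lesssim(1+s)^{-1-\alpha}\quad\text{for }s\ge0,\qquad|\chi'(s)|\lesssim s^{-1-\alpha}\quad\text{for }s\ge1.
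$$

For $t\le2$, the boundedness of $\omega_1$ gives $|K(t)|\lesssim g(t)+1\lesssim1$. For $t>2$, let $n:=\lfloor t\rfloor-1$, so that $1\le t-n<2$ and $n\ge t/3$. Integrating by parts over $(0,n)$, we get
$$
K(t)=-\int_0^n\chi(s)\,g''(t-s)\,ds-\int_n^t\chi'(s)\,g'(t-s)\,ds.
$$
The second integral has modulus ${}\lesssim t^{-1-\alpha}$. The first is bounded by a multiple of
$$
\int_0^{t-1}(1+s)^{-1-\alpha}(t-s)^{\alpha-2}\,ds\lesssim t^{\alpha-2}+t^{-1-\alpha},
$$
where the two terms come from $s<t/2$ and $s>t/2$, respectively.

Finally, $\int_0^tK\,ds=-\int_0^t\chi'(s)g(t-s)\,ds=-\int_0^t\chi(s)g'(t-s)\,ds$. For $t\le1$, this has modulus ${}\lesssim1$. For $t>1$, splitting the integral at $t/2$ again gives a bound ${}\lesssim t^{\alpha-1}+t^{-1}\lesssim t^{\alpha-1}$. \qed

\end{document}
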